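\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathsf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathsf H}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
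\DeclareMathOperator{\sdim}{sdim}

\title[Circuit algebras as Green functors]{Circuit algebras as Green functors of orthosymplectic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, algebras over an orthogonal or symplectic group are equivalent to circuit algebras that satisfy two relations, one fixing the loop and one bounding the rank. This paper removes the rank relation and weakens the loop relation to a local condition. The resulting circuit algebras are equivalent to Green functors: sequences of algebras over a tower of orthosymplectic supergroups, linked by restrictions and transfers that obey a double coset formula. As an application, a duality theorem is obtained for every nonzero ideal of the initial circuit algebra. This answers a question of Raynor.
\end{abstract}

\maketitle

\section{Introduction}

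A circuit algebra \cite{BND17} is a sequence of vector spaces $A(a)$ whose elements can be permuted, multiplied and contracted like tensors with $a$ indices over a space with a nondegenerate symmetric form. Contracting the form with itself gives the \emph{loop} $\bigcirc\in A(0)$. Following work of Procesi \cite{Pro87} and of Derksen and Makam \cite{DM23}, Raynor proved that, over a field $\kk$ of characteristic $0$, commutative $O_d$-algebras are equivalent to circuit algebras in which $\bigcirc=d$ and the antisymmetriser on $d+1$ strands vanishes. There is a parallel statement for symplectic groups \cite[Theorem~1.2]{Ray}. The last remark of \cite[Section~6.1]{Ray} asks whether other ideals of the initial circuit algebra $\UU$ give similar dualities, and whether these classify circuit algebras, at least in part.

This paper gives such a duality for every nonzero ideal of $\UU$. In fact, no relation is needed. For $\delta\in\Z$, call a circuit algebra \emph{$\delta$-local} if $\bigcirc-i$ is invertible for all integers $i\neq\delta$. Equivalently, it is linear over
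\[
\Lambda=\kk[\tau]\big[(\tau+i)^{-1}: 0\neq i\in\Z\big],\qquad\text{where }\tau=\bigcirc-\delta .
\]
A circuit algebra is $\delta$-local for some $\delta$ whenever its loop is a scalar, integral or not, and whenever $A(0)$ is a local ring. If any nonzero element of $\UU$ vanishes in $A$, then $A$ is a finite product of such algebras.

Let $(m|2n)$ be the smallest dimension with $m-2n=\delta$, and put
\[
G_j=\OSp(m+2j\,|\,2n+2j),\qquad K_s=\OSp(2s|2s),\qquad G_j\times K_s\subset G_{j+s}.
\]
Circuit algebras are allowed to take values in super vector spaces, and ``commutative'' is meant in the graded sense.

\begin{thm}[Theorem \ref{thm main}]\label{thm intro main}
The category of $\delta$-local circuit algebras is equivalent to the category of sequences
\[
R_0\ \underset{\tr}{\overset{\res}{\rightleftarrows}}\ R_1\ \underset{\tr}{\overset{\res}{\rightleftarrows}}\ R_2\ \underset{\tr}{\overset{\res}{\rightleftarrows}}\ \cdots
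\]
in which $R_j$ is a commutative $G_j$-algebra over $\Lambda$, $\res\colon R_j\to R_{j+1}$ is a $G_j$-algebra map, $\tr\colon R_{j+1}\to R_j$ is $G_j$-equivariant and $R_j$-linear, and
\begin{enumerate}
\item $\res^s$ lands in the $K_s$-invariants and $\tr^s$ factors through the $K_s$-coinvariants,
\item $\tr\circ\res=\tau$,
\item $\res\circ\tr=\nu+\tr\circ\, u\circ\res$.
\end{enumerate}
Here $\nu$ is the Haar integral of $\OSp(2|2)$ and $u$ is the distribution on $\OSp(4|4)$ given by \eqref{eq u}.
\end{thm}

These axioms resemble those of a Green functor of a finite group \cite{Gre71}, with (3) as the double coset formula, and the same name is used here. Relations in a circuit algebra become simple conditions on its Green functor.

\begin{thm}[Theorem \ref{thm ideals}]\label{thm intro ideals}
Ideals of the initial $\delta$-local circuit algebra correspond to sequences of ideals $\mathfrak a_j\subset\Lambda$ with $\tau\mathfrak a_{j+1}\subset\mathfrak a_j\subset\mathfrak a_{j+1}$. The circuit algebras in which such an ideal vanishes are equivalent to the Green functors with $\mathfrak a_jR_j=0$ for all $j$. For every nonzero ideal of $\UU$, the circuit algebras in which it vanishes form a finite product of categories of this kind.
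\end{thm}

For example, a Young symmetriser relation says that the sequence $R_\bullet$ stops at a prescribed place (Proposition \ref{prop young}). The theorem of \cite{Ray} is the case $R_1=0$, where only a $G_0$-algebra is left (Corollary \ref{cor classical}).

The closest earlier results concern tensor categories. Deligne \cite{Del07} showed that the Brauer category is semisimple at nonintegral loop values. At integral values, Coulembier \cite{Cou18} showed that its proper nonzero tensor ideals are the kernels of the orthosymplectic representations. Abelian envelopes \cite{Cou21} and O'Sullivan's super Tannakian hulls \cite{OS} relate presheaves on rigid tensor categories to representations, but only after torsion presheaves have been discarded. Theorem \ref{thm intro main} discards nothing. In a sequence that stops at $R_r$, the last term is the part seen by the supergroup $G_r$, and the earlier terms and their transfers record the rest.

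Several ideas are borrowed. Evaluating a module at a nondegenerate form is due to Nagpal, Sam and Snowden \cite{NSS16}. The transfer is built from the orthogonal Weingarten calculus \cite{CS06,CM09}. Parametrising double cosets by corners of matrices is familiar from the Olshanski--Neretin theory of $O_\infty$ \cite{Ner96}. The linear part of the proof is modelled on Yoshida's description of cohomological Mackey functors as Hecke modules \cite{Yos83}. For permutation groups, Harman and Snowden \cite{HS22} construct interpolation categories from integration on homogeneous spaces, in a similar spirit.

Two limitations should be noted. Characteristic $0$ is used throughout. And a circuit algebra with transcendental loop is described only after localising at one $\delta$ at a time. Remark \ref{rmk local} shows that no transfer exists over $\kk[\bigcirc]$ itself.

\subsection{Overview}
Section \ref{sec key} fixes notation and states the results quoted from invariant theory. Section \ref{sec eval} constructs the restrictions and transfers and computes the functions on the relevant double cosets. Green functors are defined in Section \ref{sec green}. Theorem \ref{thm intro main} is proved in Section \ref{sec main}, and relations are treated in Section \ref{sec inv}.

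\section{Key concepts}\label{sec key}

Vector spaces, modules and algebras are $\Z/2$-graded, and Koszul signs are suppressed. The graded module of even and odd morphisms is written $\hom$. Functors commute with tensoring by superspaces, and a ``sum of copies'' of an object may include parity shifts. Tensor products are over $\Lambda$ when both factors are $\Lambda$-modules, and over $\kk$ otherwise.

\subsection{Orthosymplectic supergroups}
An \emph{orthosymplectic space} is a finite dimensional superspace $W$ with a nondegenerate even supersymmetric form $\theta$. If $W$ has dimension $(p|2q)$, then $\sdim W=p-2q$, and the isometry supergroup $\OSp(W)$ has even part $O_p\times Sp_{2q}$. Let $\St(W,Z)\subset\Hom(W,Z)$ be the superscheme of isometric maps. It is empty if $Z$ has smaller even dimension than $W$. Two elementary facts will be used.
\begin{enumerate}[(o1)]
\item The map $g\mapsto g^*\theta$ from $\GL(W)$ to the affine space of supersymmetric forms on $W$ has surjective differential everywhere. Hence it is flat.
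\item By the Gram--Schmidt process, the complement of an isometric map $W\to W\oplus Z$ is \'etale locally isometric to $Z$. Hence $\OSp(W\oplus Z)\to\St(W,W\oplus Z)$ is an $\OSp(Z)$-torsor.
\end{enumerate}

Fix an orthosymplectic space $E$ of dimension $(2|2)$ with an even vector $e$ such that $\theta(e,e)=1$. Given $\delta\in\Z$, fix an orthosymplectic space $V$ of dimension $(m|2n)$, where $m-2n=\delta$ and either $m\le1$ or $n=0$. Put
\[
V_j=V\oplus E^j,\qquad G_j=\OSp(V_j),\qquad K_s=\OSp(E^s).
\]
Inside $G_{j+s}$, the group $K_s$ acts on the last $s$ copies of $E$.

All representations are rational. A linear map $\phi\colon\OO(G)\to\Lambda$ is called a \emph{distribution}. It acts on a $\Lambda$-linear representation by sending $y$ to the value of $\phi$ on the function $g\mapsto gy$.

\subsection{Brauer modules and circuit algebras}
A circuit algebra is a lax symmetric monoidal functor on the category of monochrome unoriented Brauer diagrams \cite[Theorem~1.1]{Ray}. Reflection of diagrams identifies this category with its opposite.

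Let $\C_\delta$ be the category of \emph{Brauer modules}: $\Lambda$-linear presheaves on the $\Lambda$-linear Brauer category with loop value $\delta+\tau$. It is symmetric monoidal under Day convolution, and its commutative monoids are the $\delta$-local circuit algebras. The object $X$ represented by one point is symmetrically self-dual, and
\[
M(a)=\hom(X^{\otimes a},M)\cong(M\otimes X^{\otimes a})(0).
\]
The functor $M\mapsto M(a)$ is denoted $\ev_a$. The unit of $\C_\delta$ is $U=\Lambda\otimes\Omega$, where $\Omega(a)$ is the $\kk$-span of the perfect matchings of $a$ points. A matching $\pi$ defines a linear form $\theta_\pi$ on $W^{\otimes a}$ and a tensor $\theta^\pi\in W^{\otimes a}$.

\subsection{Matchings and invariants}
Write $S^\lambda$ for a Specht module, $S_\lambda$ for a Schur functor, and $2\mu$ for $(2\mu_1,2\mu_2,\dots)$. The following statements are known.

\begin{thm}\label{thm known}
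Let $W$ be an orthosymplectic space of dimension $(p|2q)$.
\begin{enumerate}
\item \cite{CM09,ZJ10} There is a decomposition $\Omega(2N)=\bigoplus_{\mu\vdash N}S^{2\mu}$. The Gram matrix $(t^{\,\mathrm{loops}(\pi,\sigma)})_{\pi,\sigma}$ acts on $S^{2\mu}$ as $\prod_{(i,j)\in\mu}(t+2j-i-1)$.
\item \cite{BR87} $S_\lambda W=0$ if and only if $\lambda$ contains the box $(p+1,2q+1)$.
\item \cite{LZ17,LZ21} The map $\Omega(a)\to(W^{\otimes a})^*$, $\pi\mapsto\theta_\pi$, has image the $\OSp(W)$-invariants. Its kernel is the sum of the $S^{2\mu}$ with $S_{2\mu}W=0$.
\end{enumerate}
\end{thm}

Put $t=\delta+\tau$. The factors in (1) are units of $\Lambda$, except at the boxes $(m+2s+1,n+s+1)$, $s\geq 0$, where they equal $\tau$. Let $\kappa(\mu)$ be the number of these boxes in $\mu$. By (2),
\begin{equation}\label{eq kappa}
\kappa(\mu)\le s\quad\Longleftrightarrow\quad S_{2\mu}V_s\neq0 .
\end{equation}
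Let $U^\sharp\subset U[\tau^{-1}]$ be the lattice dual to $U$ under the Gram form. It is a Brauer submodule, and
\begin{equation}\label{eq sharp}
U^\sharp=\bigoplus_\mu\tau^{-\kappa(\mu)}\Lambda\otimes S^{2\mu},\qquad\hom(M,U^\sharp)\cong\hom_\Lambda(M(0),\Lambda).
\end{equation}
The second formula holds for $M=X^{\otimes a}$ by definition, and hence for all $M$.

\section{Brauer modules and orthosymplectic spaces}\label{sec eval}

This section attaches to each $M\in\C_\delta$ a sequence of $G_j$-representations $M_j$, with maps in both directions.

\subsection{Evaluation at a form}
An \emph{upward module} is a functor $M$ from the category of upward Brauer diagrams to superspaces. So it consists of $\Sigma_a$-representations $M(a)$ and maps $M(a)\to M(a+2)$ that append a matched pair. Every Brauer module is an upward module. So are $\Omega$ and, for an orthosymplectic space $Z$, the sequence $\TT_Z(a)=(Z^{\otimes a})^*$.

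For an upward module $M$, the space
\[
M\{W\}=\bigoplus_a\big(M(a)\otimes W^{\otimes a}\big)_{\Sigma_a}
\]
is a $\GL(W)$-equivariant module over $\Omega\{W\}=\Sym(\Sym^2W)$. This is the ring of functions on the space of supersymmetric forms on $W$.

\begin{defn}
For an orthosymplectic space $(W,\theta)$, the $\OSp(W)$-representation $M[W]$ is the fibre of $M\{W\}$ at $\theta$. For $M\in\C_\delta$, put $M_j=M[V_j]$.
\end{defn}

For example, $\Omega[W]=\kk$ and $\TT_Z[W]=\OO(\St(W,Z))$.

\begin{lem}\label{lem exact}
The functor $M\mapsto M[W]$ on upward modules is exact and preserves colimits.
\end{lem}
\begin{proof}
Only left exactness needs proof, and $M\mapsto M\{W\}$ is exact. By equivariance, the pullback of $M\{W\}$ along the flat map (o1) is $\OO(\GL(W))\otimes M[W]$.
\end{proof}

In $\C_{\delta-\sdim W}$, the object $W\oplus X$ is symmetrically self-dual of dimension $\delta+\tau$. So there is a colimit-preserving symmetric monoidal functor
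\[
\rho_W\colon\C_\delta\to\C_{\delta-\sdim W},\qquad X\mapsto W\oplus X .
\]
The group $\OSp(W)$ acts on it by monoidal automorphisms, and $\rho_{W\oplus Z}\cong\rho_Z\rho_W$.

\begin{lem}\label{lem rho}
The map $M[W]\to(\rho_WM)(0)$, $x\otimes w\mapsto\rho_W(x)\circ w$, is an isomorphism.
\end{lem}
\begin{proof}
Both sides preserve colimits, so take $M=X^{\otimes N}$. Each side is then a sum, over partial matchings of the $N$ points, of $\Lambda\otimes W^{\otimes S}$, where $S$ is the set of unmatched points. The functor $\rho_W$ sends a cup to the sum of a cup and the copairing of $W$. So the map is unitriangular with respect to $|S|$.
\end{proof}

Write $\rho_j=\rho_{V_j}\colon\C_\delta\to\C_0$. Then
\begin{equation}\label{eq shift}
M_j=(\rho_jM)(0),\qquad M_{j+s}=(\rho_jM)[E^s].
\end{equation}
Juxtaposition gives associative and commutative products $M[W]\otimes M'[W]\to(M\otimes M')[W]$. Under Lemma \ref{lem rho}, they are induced by the monoidal structure of $\rho_W$.

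Call a functor $F$ from $\C_\delta$ to $\Lambda$-modules \emph{approximable} if every finite subset of any $F(M)$ is fixed pointwise by a natural endomorphism of $F$ that factors through a finite sum of functors $\ev_a$. This property passes to finite sums and retracts.

\begin{lem}\label{lem approx}
For all $\delta$ and $W$, the functor $M\mapsto M[W]$ on $\C_\delta$ is approximable.
\end{lem}
\begin{proof}
First let $W$ have dimension $(1|0)$ or $(0|2)$. Then $\Sym^2W$ is spanned by the copairing, on which $\theta$ takes the nonzero value $\sdim W$. The object $Y=X\otimes W$ is symmetrically self-dual of dimension $D=(\delta+\tau)\sdim W$. The degree $a$ part of $M\{W\}$ is $(M\otimes\Sym^aY)(0)$, a retract of $M(a)\otimes W^{\otimes a}$. Let $q\colon\Sym^aY\to\Sym^{a+2}Y$ be multiplication by the copairing of $Y$. Then $M[W]$ is the sum of the colimits, along $q/\sdim W$, of the parts of even degree and of odd degree.

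The Laplacian $\Delta$ satisfies the usual identity $\Delta q-q\Delta=4a+2D$ on $\Sym^aY$. If a polynomial $P(z)$ annihilates $\Delta q$ in degree $a-2$, then $zP(z)$ annihilates $q\Delta$ in degree $a$. By induction, $\Delta q$ is annihilated in degree $a$ by
\[
\prod_{0\le b\le a/2}\big(z-2(b+1)(D+2a-2b)\big).
\]
For $a>2|\delta|$, all the roots are units of $\Lambda$, so $q$ is a split monomorphism. Hence, for large $a$, the sum of the parts of degrees $a$ and $a+1$ is a natural retract of $M[W]$. These retracts exhaust $M[W]$.

Any larger $W$ is an orthogonal sum $W'\oplus W''$ with $W'$ as above, and $M[W]=(\rho_{W'}M)[W'']$. By induction on the dimension, a finite subset is fixed by an endomorphism that factors through a finite sum of functors $M\mapsto(\rho_{W'}M)(a)$. Each of these is a retract of the approximable functor $M\mapsto(M\otimes X^{\otimes a})[W']$. Inserting an endomorphism of this finite sum that fixes the image of the subset completes the proof.
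\end{proof}

\subsection{Restriction and transfer}
For $w\in W^{\otimes a}$, let $\widehat w\in\hom(U,X^{\otimes a})[\tau^{-1}]$ be the unique element such that $\pi\circ\widehat w=\theta_\pi(w)$ for all matchings $\pi$. The map $w\mapsto\widehat w$ commutes with permutations and contractions. In particular, $\widehat w$ only has components in those $S^{2\mu}$ with $S_{2\mu}W\ne0$. So \eqref{eq kappa} and \eqref{eq sharp} show that
\begin{itemize}
\item in $\C_\delta$, the element $\widehat w$ has coefficients in $\Lambda$ for $w\in V^{\otimes a}$;
\item in $\C_0$, the element $\tau\widehat w$ has coefficients in $\Lambda$ for $w\in E^{\otimes a}$.
\end{itemize}

\begin{defn}\label{def tr}
For $M\in\C_0$, the \emph{restriction} $\res\colon M(0)\to M[E]$ is induced by the inclusion of the degree $0$ part of $M\{E\}$. The \emph{transfer} is
\[
\tr\colon M[E]\to M(0),\qquad x\otimes w\mapsto x\circ(\tau\widehat w).
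\]
For $M\in\C_\delta$, the maps $\res\colon M_j\to M_{j+1}$ and $\tr\colon M_{j+1}\to M_j$ are those of $\rho_jM$.
\end{defn}

By naturality, these maps are $G_j$-equivariant. The restriction is induced by $V_j\subset V_{j+1}$ and preserves products. It is immediate from the definition that
\begin{equation}\label{eq frob}
\tr\circ\res=\tau,\qquad\tr(\res(y)\cdot y')=y\cdot\tr(y')\quad(y\in M_j,\ y'\in M'_{j+1}).
\end{equation}

\begin{lem}\label{lem retract}
For $M\in\C_0$, the module $M(1)$ is a natural retract of $M[E]$. On $\C_\delta$, each $\ev_a$ is a retract of a finite sum of functors $M\mapsto M_j$.
\end{lem}
\begin{proof}
In $\C_0$, the element $\tau\,\widehat{e\otimes e}$ is the cup. So the map $M(1)\to M[E]$, $x\mapsto x\otimes e$, has the left inverse $z\mapsto\tr(z\cdot(\mathrm{id}_X\otimes e))\in(M\otimes X)(0)=M(1)$.

In $\C_\delta$, the formula $x\otimes w\mapsto x\circ\widehat w$ makes $M(0)$ a retract of $M_0$. Hence $M(a)$ is a retract of $(M\otimes X^{\otimes a})_0$. By \eqref{eq shift},
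\[
(M\otimes X)_j=(M_j\otimes V_j)\oplus(\rho_jM)(1),
\]
which is a retract of $(M_j\otimes V_j)\oplus M_{j+1}$. Applying this $a$ times proves the second statement.
\end{proof}

\subsection{Functions on double cosets}
The functor $\rho_j$ has the right adjoint
\[
(\iota_jM)(a)=\hom\big((V_j\oplus X)^{\otimes a},M\big)=\bigoplus_{S\subset\{1,\dots,a\}}(V_j^{\otimes S})^*\otimes M(a-|S|).
\]
On the right hand side, appending a pair is the sum of appending $\theta$ to the first factor and appending a pair to the second. So the same formula defines an exact functor on upward modules. It satisfies
\[
(\iota_jM)\{W\}=\OO(\Hom(W,V_j))\otimes M\{W\},\qquad\iota_j\TT_{E^s}=\TT_{V_{j+s}} .
\]
Applying $\iota_j$ to the objects $U\subset U^\sharp$ of $\C_0$ gives objects $P^j\subset I^j$ of $\C_\delta$, with $I^j\subset P^j[\tau^{-1}]$. By \eqref{eq sharp}, there is a linear form $\varepsilon\colon I^j_j\to\Lambda$ that induces $\hom(M,I^j)\cong\hom_\Lambda(M_j,\Lambda)$.

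\begin{lem}\label{lem test}
A natural $\Lambda$-linear map $\Theta\colon M_i\to M_j$ on $\C_\delta$ is determined by the linear form $\varepsilon\Theta$ on $I^j_i$, and even by its restriction to $P^j_i$.
\end{lem}
\begin{proof}
The map $\Theta$ is determined by its values for $M=X^{\otimes a}$. In this case $M_j$ is free, so linear forms separate its elements. Each linear form is the composite of $\varepsilon$ with a morphism $M\to I^j$. Finally, $I^j_i/P^j_i$ is a torsion module.
\end{proof}

Fix $i$ and $j$, and put $O=\OO(\Hom(V_i,V_j))$. For $l\ge\max(i,j)$, let $c_l\colon G_l\to\Hom(V_i,V_j)$ restrict an isometry to $V_i$ and project it to $V_j$. Let $O_l\subset\OO(G_l)$ consist of the functions that are invariant under $K_{l-j}$ on the left and $K_{l-i}$ on the right. For a $\Lambda$-module $N$, define
\[
D_{ij}(N)=\big\{(f_l)_{l\ge\max(i,j)}:\ f_l\in N\otimes O_l,\quad f_{l+1}|_{G_l}=\tau f_l\big\}.
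\]
The next proposition is the central computation. It matches the orders of vanishing of the Gram matrix with the ranks of the supergroups.

\begin{prop}\label{prop cosets}
\begin{enumerate}
\item The map $c_l^*\colon O\to O_l$ is surjective. It is bijective if the even and odd dimensions of $V_i$ are both at most $2(l-j)$.
\item There is an identification $P^j_i=\Lambda\otimes O$, and $f\mapsto(\tau^{l-j}c_l^*f)_l$ is an isomorphism $I^j_i\to D_{ij}(\Lambda)$.
\item The map $N\otimes D_{ij}(\Lambda)\to D_{ij}(N)$ is an isomorphism. Every linear form on $D_{ij}(\Lambda)$ is a finite sum $\sum_l\phi_l(f_l)$, with $\phi_l$ a distribution on $G_l$.
\item For $f\in I^j_i$, the following functions of $g\in G_l$ are equal:
\[
\varepsilon\big(\tr^{l-j}g\res^{l-i}f\big)=\tau^{l-j}f(c_l(g)).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Put $T(M)=(\iota_jM)[V_i]$. By Lemma \ref{lem exact}, $T$ is an exact and colimit-preserving functor on upward modules. In particular, it commutes with sums of submodules and with taking invariants. The ring $T(\Omega)$ consists of the functions of a map $x\colon V_i\to V_j$ and a form $\beta$ on $V_i$, subject to $x^*\theta+\beta=\theta$. So $T(\Omega)=O$ and $P^j_i=\Lambda\otimes O$.

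Let $\kappa$ be taken for $\delta=0$, and let $\Omega^{>s}$ be the sum of the $S^{2\mu}$ with $\kappa(\mu)>s$. Theorem \ref{thm known}(3) and \eqref{eq kappa} give exact sequences of upward modules
\[
0\to\Omega^{>s}\to\Omega\to(\TT_{E^s})^{K_s}\to0 .
\]
Put $J_l=T(\Omega^{>l-j})$ for $l\ge j-1$. Applying $T$ shows that
\[
O/J_l=\OO(\St(V_i,V_l))^{K_{l-j}}\qquad(l\ge j).
\]
This ring is zero if $l<i$, and is $O_l$ if $l\ge i$, by (o2). Under the dimension hypothesis in (1), $\Omega^{>l-j}\{V_i\}=0$, and so $J_l=0$. This proves (1).

Choose complements $J_{l-1}=C_l\oplus J_l$ for $l\ge\max(i,j)$. Almost all $C_l$ are zero, $O=\bigoplus_lC_l$, and $O_l\cong\bigoplus_{h\le l}C_h$. A member of $D_{ij}(N)$ has the form $f_l=\sum_{h\le l}\tau^{l-h}\gamma_h$, for unique and arbitrary $\gamma_h\in N\otimes C_h$. Here $\gamma_l$ is the $C_l$-component of $f_l$. This proves (3).

By \eqref{eq sharp}, $U^\sharp=\sum_{s\ge0}\tau^{-s}\Lambda\otimes\Omega^{>s-1}$. Therefore, inside $\Lambda[\tau^{-1}]\otimes O$,
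\[
I^j_i=T(U^\sharp)=\sum_{l\ge j}\tau^{j-l}\Lambda\otimes J_{l-1}=\bigoplus_l\tau^{j-l}\Lambda\otimes C_l .
\]
The map in (2) sends $\sum_h\tau^{j-h}\gamma_h$ to the family just described. This proves (2).

For (4), it suffices to take $f\in O$. Then $g\res^{l-i}f$ is the function $x\mapsto f(xg|_{V_i})$ on $\Hom(V_l,V_j)$. Evaluated at $E^{l-j}$, the counit $\rho_j\iota_jU\to U$ gives a map $P^j_l\to\Lambda$. By Lemma \ref{lem rho}, this map takes a function to its value at the projection $V_l\to V_j$. For $l=j$, it is $\varepsilon$. The counit commutes with transfers, and each transfer of $U$ is multiplication by $\tau$. The formula follows.
\end{proof}

\section{Mackey and Green functors}\label{sec green}

\subsection{The double coset distribution}
Let $\mathrm{Wg}$ be the inverse of the Gram matrix at $t=\tau$. Define a linear map $\WW$ on $\OO(\End E)$ by
\begin{equation}\label{eq weingarten}
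\WW\big(x\mapsto\varphi(x^{\otimes a}w)\big)=\sum_{\pi,\sigma}\varphi(\theta^\pi)\,\mathrm{Wg}(\pi,\sigma)\,\theta_\sigma(w),
\end{equation}
for $\varphi\in(E^{\otimes a})^*$ and $w\in E^{\otimes a}$. This is Weingarten's formula for the moments of a corner of a random orthogonal matrix, with the size of the matrix replaced by $\tau$.

Take $\delta=0$. By Definition \ref{def tr}, the transfer from $P^1_1=\Lambda\otimes\OO(\End E)$ to $P^1_0=\Lambda$ is $\tau\WW$. So $\WW$ is well defined and has at most a simple pole at $\tau=0$.

Let $U\to\TT_0$ be the quotient in $\C_0$ by $\tau$ and all positive arities. It induces a morphism $P^1\to\TT_E$. At level $1$ this is restriction of functions to $K_1$ modulo $\tau$, and at level $0$ it is $\Lambda\to\kk$. By naturality of the transfer, the residue
\[
\nu(f)=\big(\tau\WW(f)\big)\big|_{\tau=0}
\]
depends only on $f|_{K_1}$. So $\nu$ is a distribution on $K_1$.

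Let $c\colon K_2\to\End E$ take the first diagonal block. By Proposition \ref{prop cosets}(1), $c^*$ is injective. Hence there is a distribution $u$ on $K_2$ such that
\begin{equation}\label{eq u}
u(c^*f)=\WW(f)-\tau^{-1}\nu(f)\in\Lambda\qquad\text{for all }f\in\OO(\End E).
\end{equation}

\subsection{Axioms}

\begin{defn}\label{def mackey}
A \emph{Mackey functor} for $G_\bullet$ is a sequence of $\Lambda$-linear $G_j$-representations $Y_j$, $j\ge0$, with $\Lambda$-linear $G_j$-equivariant maps $\res\colon Y_j\to Y_{j+1}$ and $\tr\colon Y_{j+1}\to Y_j$, such that for all $j,s\ge0$:
\begin{enumerate}[(m1)]
\item $\res^s\colon Y_j\to Y_{j+s}$ lands in the $K_s$-invariants, and $\tr^s\colon Y_{j+s}\to Y_j$ factors through the $K_s$-coinvariants;
\item $\tr\circ\res=\tau$ on $Y_j$;
\item $\res\circ\tr=\nu+\tr\circ\,u\circ\res$ on $Y_{j+1}$, where $\nu$ acts through $K_1\subset G_{j+1}$ and $u$ acts through $K_2\subset G_{j+2}$.
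\end{enumerate}
A \emph{Green functor} is a Mackey functor $R$ in which each $R_j$ is a commutative $G_j$-algebra over $\Lambda$, each $\res$ is a unital algebra map, and $\tr(\res(y)y')=y\tr(y')$. Morphisms are levelwise maps that preserve all of the structure.
\end{defn}

The zero algebra is allowed. By (m1) and Proposition \ref{prop cosets}(1), the operator $\tr\circ\,u\circ\res$ only involves the values \eqref{eq u}. So the definition does not depend on the choice of $u$.

\begin{prop}\label{prop psi}
For $M\in\C_\delta$, the sequence $\Psi M=(M_j)_j$ is a Mackey functor. If $M$ is a circuit algebra, then $\Psi M$ is a Green functor.
\end{prop}
\begin{proof}
Axiom (m2) and the statement about algebras follow from \eqref{eq frob}. For (m1) and (m3), replace $M$ by $\rho_jM$, so that $\delta=0$ and $j=0$. The image of $\res^s$ comes from the degree $0$ part of $M\{E^s\}$, so it is invariant.

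The other identities are checked with Lemma \ref{lem test}. For a distribution $\phi$ on $K_s$, the identity $\tr^s\circ\,\phi=\phi(1)\tr^s$ holds because $K_s$ acts trivially on $P^0_s=\Lambda$. For $f\in\OO(\End E)\subset P^1_1$, we have $\varepsilon\res\tr f=\tau\WW(f)$. By Proposition \ref{prop cosets}(4),
\[
\varepsilon(\nu f)+\varepsilon(\tr u\res f)=\nu(f)+\tau u(c^*f)=\tau\WW(f).\qedhere
\]
\end{proof}

Axiom (m1) for $\TT_E$ shows that $\nu$ is translation invariant. It takes the value $1$ on $g\mapsto\theta(e,ge)^2$. So it is the Haar integral of $\OSp(2|2)$, with this normalisation.

\section{Circuit algebras are Green functors}\label{sec main}

\begin{thm}\label{thm main}
The functor $\Psi$ is an equivalence from $\delta$-local circuit algebras to Green functors for $G_\bullet$. A circuit algebra $A$ is purely even if and only if, for all $j$, the parity automorphism of $V_j$ acts on $A_j$ as the parity automorphism.
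\end{thm}

The proof has two steps. The underlying linear categories are compared first, and the products afterwards.

\subsection{Brauer modules are Mackey functors}
A \emph{standard operation} from level $i$ to level $j$ is a finite formal sum
\[
\sum_{l\ge\max(i,j)}\tr^{l-j}\phi_l\res^{l-i},
\]
where $\phi_l$ is a distribution on $G_l$. It acts on every Mackey functor.

\begin{lem}\label{lem straight}
For any two composable standard operations, there is a standard operation that acts as their composite on every Mackey functor. In particular, the Mackey subfunctor generated by $y\in Y_i$ consists of the values of standard operations on $y$.
\end{lem}
\begin{proof}
It suffices to compose $\tr^a\phi\res^b$ on the left with $\tr$, with a distribution, and with $\res$. The first case is clear. A distribution commutes with $\tr^a$, by equivariance, and is then absorbed into $\phi$ by convolution. For $\res$, use induction on $a$. If $a=0$, then $\res$ commutes with $\phi$. If $a>0$, then (m3) gives
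\[
\res\tr^a\phi\res^b=\nu\tr^{a-1}\phi\res^b+\tr u\,\big(\res\tr^{a-1}\phi\res^b\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop linear}
The functor $\Psi$ is an equivalence from $\C_\delta$ to the category of Mackey functors for $G_\bullet$.
\end{prop}
\begin{proof}
Let $\HH$ be the category whose objects are the functors $\omega_j\colon M\mapsto M_j$ on $\C_\delta$, and whose morphisms are all natural $\Lambda$-linear maps. A standard operation defines a morphism $\Theta\colon\omega_i\to\omega_j$. By Proposition \ref{prop cosets}(2) and (4), $\varepsilon\Theta$ is the form $\sum_l\phi_l(f_l)$ on $I^j_i\cong D_{ij}(\Lambda)$. By Proposition \ref{prop cosets}(3) and Lemma \ref{lem test}, every morphism of $\HH$ arises in this way.

Now let $Y$ be any Mackey functor, and let $y\in Y_i$. By (m1) and (m2), the functions $g\mapsto\tr^{l-j}g\res^{l-i}y$ on the groups $G_l$ form an element
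\[
\langle y\rangle_j\in D_{ij}(Y_j)\cong Y_j\otimes I^j_i .
\]
A standard operation that defines $\Theta$ sends $y$ to
\begin{equation}\label{eq action}
Y(\Theta)y=(\mathrm{id}\otimes\varepsilon\Theta)\langle y\rangle_j .
\end{equation}
So its action on $Y$ depends only on $\Theta$. By Lemma \ref{lem straight}, this makes $Y$ a linear functor on $\HH$, naturally in $Y$.

This functor extends to retracts of finite sums of the $\omega_j$. By Lemma \ref{lem retract}, these include the functors $\ev_a$. So a Brauer module $\Gamma Y$ is defined by $(\Gamma Y)(a)=Y(\ev_a)$. If $Y=\Psi M$, then the extended functor is evaluation at $M$. Hence $\Gamma\Psi M\cong M$.

It remains to show that $\Psi\Gamma Y\cong Y$. Put $M=\Gamma Y$. Since $\omega_i$ preserves colimits, $M_i$ is the coend of $\hom(\ev_a,\omega_i)\otimes M(a)$ over the Brauer category. So there are well defined maps
\[
\eta_i\colon M_i\to Y_i,\qquad\gamma(x)\mapsto Y(\gamma)x\qquad(\gamma\colon\ev_a\to\omega_i,\ x\in M(a)).
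\]
They commute with $\HH$, so they form a morphism of Mackey functors, naturally in $Y$. In what follows, $F$ and $F'$ are finite sums of functors $\ev_a$.

Let $y\in Y_i$. Lemma \ref{lem approx} gives $\omega_i\xrightarrow{\alpha}F\xrightarrow{\beta}\omega_i$ such that $\beta\alpha$ fixes the finitely many elements of $I^i_i$ that occur in $\langle y\rangle_i$. By \eqref{eq action}, $y=Y(\beta)Y(\alpha)y$. Hence $\eta_i$ is surjective.

Any element of $M_i$ is $\gamma(x)$ for some $\gamma\colon F'\to\omega_i$ and $x\in F'(M)$. Suppose that $Y(\gamma)x=0$. By Yoneda's lemma, $\gamma$ is an element of $\omega_i$ evaluated at a finite sum of representables. So Lemma \ref{lem approx} gives $\alpha$ and $\beta$ as above with $\beta\alpha\gamma=\gamma$. The map $\alpha\gamma\colon F'\to F$ is a matrix of morphisms of the Brauer category, so it acts on $M$ as $Y(\alpha)Y(\gamma)$. Thus $\alpha\gamma(x)=0$, and $\gamma(x)=\beta\alpha\gamma(x)=0$. Hence $\eta_i$ is injective.
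\end{proof}

\subsection{Products}
A \emph{pairing} $Y\times Y'\to Y''$ of Mackey functors is a sequence of $G_j$-equivariant maps $b\colon Y_j\otimes Y'_j\to Y''_j$ such that
\begin{gather*}
\res b(y,y')=b(\res y,\res y'),\\
\tr b(\res y,y')=b(y,\tr y'),\qquad\tr b(y,\res y')=b(\tr y,y').
\end{gather*}
The \emph{radical} of $b$ consists of those $y\in Y_j$ such that $b(\res^sy,Y'_{j+s})=0$ for all $s\ge0$.

\begin{lem}\label{lem radical}
The radical of a pairing is a Mackey subfunctor of $Y$.
\end{lem}
\begin{proof}
The spaces $Z_j=\{y\in Y_j:b(y,Y'_j)=0\}$ are subrepresentations, and $\tr Z_{j+1}\subset Z_j$. So every standard operation takes an element of the radical into $Z$. By Lemma \ref{lem straight}, the radical is the largest Mackey subfunctor contained in $Z$.
\end{proof}

\begin{prop}\label{prop pairing}
For $M,M',M''\in\C_\delta$, composition with the product is a bijection from morphisms $M\otimes M'\to M''$ to pairings $\Psi M\times\Psi M'\to\Psi M''$.
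\end{prop}
\begin{proof}
The product is a pairing by \eqref{eq frob}. Both sides take colimits in $M'$ to limits, so assume that $M'=X^{\otimes a}$. Put $H=M''\otimes X^{\otimes a}$, and let $b_0\colon\Psi H\times\Psi M'\to\Psi M''$ be induced by contraction. Morphisms $M\otimes M'\to M''$ correspond to morphisms $M\to H$. By Proposition \ref{prop linear}, it suffices to show that each pairing $b$ equals $b_0(\beta(-),-)$ for a unique morphism $\beta\colon\Psi M\to\Psi H$.

Since $\rho_j$ is monoidal, $H_j=\hom(\rho_jM',\rho_jM'')$. Apply Proposition \ref{prop linear} for $\C_0$, together with \eqref{eq shift}. It shows that $z\mapsto(b_0(\res^sz,-))_s$ identifies $H_j$ with the families of $K_s$-equivariant maps $M'_{j+s}\to M''_{j+s}$ that commute with $\res$ and $\tr$.

For $y\in M_j$, the maps $b(\res^sy,-)$ form such a family, by (m1) and the axioms for a pairing. So there is a unique $\beta(y)\in H_j$ with
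\[
b_0(\res^s\beta(y),-)=b(\res^sy,-)\qquad\text{for all }s\ge0 .
\]
Any morphism with the required property must satisfy these equations, which proves uniqueness. The graph of $\beta$ is the radical of the pairing $((y,z),y')\mapsto b(y,y')-b_0(z,y')$. By Lemma \ref{lem radical}, it is a Mackey subfunctor of $\Psi M\oplus\Psi H$. So $\beta$ is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
First observe that products generate the Mackey functor $\Psi(M\otimes M')$. Indeed, the quotient map by the subfunctor that they generate induces the zero pairing, so it is zero by Propositions \ref{prop linear} and \ref{prop pairing}. The span of the products is stable under $\res$ and the group actions. So, by Lemma \ref{lem straight}, $\Psi(M\otimes M')$ is spanned by iterated transfers of products. By \eqref{eq frob} and Proposition \ref{prop pairing}, a morphism out of $M\otimes M'\otimes M''$ is therefore determined by its values on triple products.

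Let $R$ be a Green functor. By Proposition \ref{prop linear}, we may assume that its underlying Mackey functor is $\Psi A$, with $A\in\C_\delta$. By Proposition \ref{prop pairing}, its multiplication comes from a unique morphism $A\otimes A\to A$. The Mackey functor $\Psi U$ is the constant sequence $\Lambda$, with $\res=1$ and $\tr=\tau$. By (m2), the units of the $R_j$ define a morphism $\Psi U\to R$, and hence a morphism $U\to A$.

The unit, commutativity and associativity laws hold for $A$, because they hold on products in each $R_j$. For the same reason, a morphism of Brauer modules between circuit algebras is multiplicative and unital if and only if its image under $\Psi$ is. So $\Psi$ is essentially surjective and fully faithful.

Finally, a Brauer module $A$ is the sum of its even and odd parts. The parity automorphism of $V_j$ acts as parity on $(A^{\mathrm{even}})_j$, and as minus parity on $(A^{\mathrm{odd}})_j$. Since $\Psi$ is faithful, the last statement follows.
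\end{proof}

\section{Relations and invariant theory}\label{sec inv}

This section translates relations in a circuit algebra into conditions on its Green functor, and recovers the case of a single group.

\subsection{Ideals of the initial circuit algebra}

\begin{thm}\label{thm ideals}
\begin{enumerate}
\item The assignment $\mathcal I\mapsto(\mathfrak a_j)_j=\Psi\mathcal I$ is a bijection from ideals of $U\in\C_\delta$ to sequences of ideals of $\Lambda$ such that $\tau\mathfrak a_{j+1}\subset\mathfrak a_j\subset\mathfrak a_{j+1}$.
\item The $\delta$-local circuit algebras in which $\mathcal I$ vanishes are equivalent to the Green functors with $\mathfrak a_jR_j=0$ for all $j$.
\item For any nonzero ideal $\mathcal I$ of $\UU$, the category of circuit algebras in which $\mathcal I$ vanishes is equivalent to a finite product of categories as in (2).
\end{enumerate}
\end{thm}
\begin{proof}
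Ideals of $U$ are its subobjects in $\C_\delta$. They correspond to Mackey subfunctors of the constant sequence $\Lambda$, in which $\res=1$ and $\tr=\tau$. This gives (1). The composite $\mathcal I\to U\to A$ is zero if and only if its image under $\Psi$ is zero. This gives (2).

For (3), write $\UU=\kk[t]\otimes\Omega$, where $t=\bigcirc$. The Gram form is nondegenerate over $\kk(t)$. So a suitable contraction of a nonzero element of $\mathcal I$ is a nonzero polynomial $f\in\mathcal I(0)$. Write $f$ as a finite product of pairwise coprime polynomials $f_\delta$, where $f_\delta$ has no integer root other than $\delta$. The idempotents of $\kk[t]/(f)$ split every circuit algebra in which $\mathcal I$ vanishes, functorially, into factors in which $\mathcal I+(f_\delta)$ vanishes. Each such factor is $\delta$-local, so (2) applies to the ideal of $U$ generated by $\mathcal I$ and $f_\delta$.
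\end{proof}

Statement (1) is the unoriented counterpart of the classification in \cite[Section~4]{DM23}. The sequences $(\tau),\dots,(\tau),\Lambda,\Lambda,\dots$ give the chain of tensor ideals of \cite{Cou18}.

\begin{prop}\label{prop young}
Let $A$ be a $\delta$-local circuit algebra, and let $\lambda\vdash N$. The Young symmetriser of shape $\lambda$ vanishes in $A(2N)$ if and only if $A_j=0$ for all $j$ with $S_\lambda V_j\neq0$.
\end{prop}
\begin{proof}
Put $S=S_\lambda X$ and $M=A\otimes S$. The space $A(2N)$ is the endomorphism algebra of the $A$-module $A\otimes X^{\otimes N}$, so the relation says that $M=0$. Since $\rho_jA\otimes S_\lambda V_j$ is a summand of $\rho_jM$, the stated condition is necessary.

Conversely, suppose that it holds. If $S_\lambda V_j\neq0$, then the unit of the algebra $\rho_jA$ vanishes, and so $\rho_jM=0$. This covers all large $j$. Now suppose that $S_\lambda V_j=0$ and $\rho_{j+1}M=0$. Applying the first part of Lemma \ref{lem retract} to each $\rho_jM\otimes X^{\otimes a}$ gives $\rho_jM\otimes X=0$. Hence
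\[
\rho_j(M\otimes S)=\rho_jM\otimes S_\lambda(V_j\oplus X)=\rho_jM\otimes S_\lambda V_j=0 .
\]
Since $S$ is a retract of $S\otimes S\otimes S^*$, it follows that $\rho_jM=0$. By descending induction, $\Psi M=0$.
\end{proof}

\begin{ex}
Let $\delta=0$ and $\lambda=(3,3,3)$, so that the relation says $R_2=0$. Such a circuit algebra is the same as a commutative algebra $B$, an $\OSp(2|2)$-algebra $R$, an algebra map $\res\colon B\to R^{\OSp(2|2)}$ and an invariant $B$-linear map $\tr\colon R\to B$ with $\res\circ\tr=\nu$. Its loop is $\tr(1)$, which has square zero because $\nu(1)=0$.
\end{ex}

\subsection{Algebras over a single group}
For a commutative $G_r$-algebra $R$ over $\kk$, let $\Phi R=(R\otimes\TT_{V_r})^{G_r}$ be its circuit algebra of invariant tensors. Its loop is $\delta$. By Lemma \ref{lem exact} and (o2),
\begin{equation}\label{eq fixed}
(\Phi R)_j=\big(R\otimes\OO(\St(V_j,V_r))\big)^{G_r}=
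\begin{cases}R^{K_{r-j}}&j\le r,\\0&j>r,\end{cases}
\end{equation}
and the restrictions below level $r$ are the inclusions. Every dimension $(p|2q)$ is that of $V_r$, for a unique pair $(\delta,r)$.

\begin{cor}\label{cor classical}
The functor $\Phi$ is fully faithful. Its essential image consists of the $\delta$-local circuit algebras $A$ such that $A_{r+1}=0$ and $\res^{r-j}\colon A_j\to A_r^{K_{r-j}}$ is bijective for all $j<r$.

For $r=0$, that is, for $O_m$, $Sp_{2n}$ and $\OSp(1|2n)$, these are the circuit algebras in which $\bigcirc=m-2n$ and the Young symmetriser of the rectangle with $m+1$ rows and $2n+1$ columns vanishes.
\end{cor}
\begin{proof}
By \eqref{eq fixed}, $\Phi R$ satisfies the conditions. In any Green functor that satisfies them, $\tau=0$ by (m2). The restrictions below level $r$ are injective, so (m3) determines the transfers by descending induction. Hence such a Green functor is determined by $A_r$. The same induction shows that every map of $G_r$-algebras extends uniquely to a morphism of Green functors. So the first part follows from Theorem \ref{thm main}. The second follows from Proposition \ref{prop young} and Theorem \ref{thm known}(2).
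\end{proof}

\begin{rmk}
For $O_m$, the purely even case of Corollary \ref{cor classical} is the orthogonal case of \cite[Theorem~1.2]{Ray}. For $Sp_{2n}$, the loop is $-2n$ and the relation is the symmetriser on $2n+1$ strands. Purely even circuit algebras then correspond to $Sp_{2n}$-algebras that are supercommutative for the grading by $-1\in Sp_{2n}$. This corrects the symplectic normalisation in \cite[Section~6.1]{Ray}, where the loop is taken to be $-n$.
\end{rmk}

\begin{rmk}
A single group cannot suffice for a proper ideal $\mathcal I\subset\UU$ that is not maximal. The initial object $\UU/\mathcal I$ then has a proper nonzero quotient. The initial algebra $\kk$ over an affine supergroup has none.
\end{rmk}

\begin{rmk}\label{rmk local}
The transfer requires some localisation of the loop. Let $\Theta\colon M[E]\to M(0)$ be a natural map on Brauer modules over $\kk[t]$, and let $h\in\kk[t]$ be its value at $1\in\UU[E]$. The argument of Lemma \ref{lem test}, carried out over $\kk(t)$, gives $\Theta(x\otimes w)=x\circ(h\widehat w)$ for representable $M$. For $w=e^{\otimes2N}$, the element $\widehat w$ is the sum of all matchings divided by $t(t+2)\cdots(t+2N-2)$. So $h$ is divisible by all of these polynomials, and $\Theta=0$.

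An arbitrary circuit algebra therefore gives one Green functor for each $\delta\in\Z$, and these determine all of its localisations at primes of $\kk[t]$. How the Green functors for infinitely many $\delta$ are glued together is not addressed here.
\end{rmk}

\end{document}
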